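\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\q{\mathbb{Q}}
\newcommand\z{\mathbb{Z}}
\newcommand\p{\mathbb{P}}
\newcommand\cu{\underline{C}}
\newcommand\dm{DM}
\newcommand\dmc{DM_c}
\newcommand\h{\mathsf{h}}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\wchow{w_{Chow}}
\DeclareMathOperator\chow{Chow}
\DeclareMathOperator\pure{Pure}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\spe{Spec}

\begin{document}

\title{Weights for Beilinson motives: a construction without stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
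\maketitle

\begin{abstract}
We give a short proof of Bondarko's theorem that the category $\dmc(S)$ of constructible Beilinson motives over an excellent separated finite-dimensional scheme $S$ carries a Chow weight structure. Weights are defined by a vanishing condition, so that orthogonality and functoriality are formal. The point is then to show that constructible motives of weight zero generate $\dmc(S)$. We alter only the generic fibre of an $S$-scheme, and correct the motive of the resulting singular model by a single cone.

If $S$ is of finite type over an excellent scheme of dimension at most $2$, the same induction shows that the heart is the category of Chow motives over $S$, as was proved by Bondarko and by H\'ebert. No result on weight structures, and no theorem on generation by Chow motives, is assumed.
\end{abstract}

\tableofcontents

\section*{Introduction}

Our aim is to give a simpler proof of the main result of \cite{Bo14}. Let $S$ be an excellent separated scheme of finite dimension, and let $\dmc(S)\subset\dm(S)$ be the categories of Beilinson motives over $S$ defined in \cite{CD}. The result (Theorems 2.1.1 and 2.2.1 of \cite{Bo14}, with their extension in \S2.3 there) has three parts.

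\begin{itemize}
\item[(a)] There is a bounded weight structure $\wchow$ on $\dmc(S)$ whose heart contains the category $\chow(S)$ of Chow motives. The functors $f^*$ and $f_!$ preserve weights $\le 0$, and the functors $f_*$ and $f^!$ preserve weights $\ge 0$.
\item[(b)] If $S$ is {\it reasonable}, that is, of finite type over an excellent separated scheme of dimension $\le 2$, then the heart equals $\chow(S)$, and this determines $\wchow$.
\item[(c)] $\wchow$ extends to $\dm(S)$. The heart of the extension consists of the retracts of coproducts of objects of the heart of $\wchow$.
\end{itemize}

This theorem is the source of weight complexes and weight spectral sequences for relative motives; see \S3 of \cite{Bo14}. We prove it as Theorem \ref{tmain}, for all separated morphisms $f$ of finite type.

Here is the idea. We declare that $N$ has weights $\ge 0$ if there are no non-zero morphisms $f_!\q_X(n)[2n]\to N[r]$ with $r>0$ and $f:X\to S$ of finite type. Weights $\le 0$ are defined by orthogonality. A constructible motive lying in both classes is called {\it pure}. Everything reduces to showing that pure motives generate $\dmc(S)$. By de Jong's theorem over a field, it suffices to deal with the motive $M$ of a projective $S$-scheme that is regular over the complement of a proper closed subscheme $i:Z\to S$. The only obstruction to the purity of $M$ is the part $B$ of $i^!M$ of negative weight, and a constructible $B$ exists by Noetherian induction. The cone of $i_*B\to M$ is pure, which completes the induction.

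Let us compare this with the earlier proofs. For reasonable $S$, both \cite{He} and \cite{Bo14} check that $\chow(S)$ is negative and then quote two theorems: that $\chow(S)$ generates $\dmc(S)$ \cite{CD}, and that a negative generating subcategory gives a weight structure \cite{Bo10}. That argument is short once these theorems are granted, but it does not apply to general $S$.

For general $S$, a second construction is given in \S2.3 of \cite{Bo14}. The two classes are defined as unions over all stratifications of $S$. Their orthogonality requires absolute purity, together with common refinements on which several inseparable covers stay regular. Weight decompositions are obtained by passing to the perfect closure of a generic point, spreading out by continuity, building an auxiliary weight structure over an open subscheme, and applying a gluing theorem. A second pair of classes has to be identified with the first, and the outcome has to be compared with the first construction. The later treatments of general bases that we know of, \cite{BI} and \cite{BL}, follow this method; they also obtain functoriality for all separated morphisms of finite type.

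In the present proof one induction (Proposition \ref{pgen}) and one cone (Lemma \ref{lcone}) replace both constructions, their comparison, and the generation theorem. We quote only the facts listed in Propositions \ref{pcd} and \ref{pdj}. All of them also underlie \cite{Bo14}, directly or through \cite{CD}.

Several ingredients are borrowed. Weight structures defined by orthogonality to a set of compact objects are due to Pauksztello \cite{Pa}, and were applied to big motivic categories in \cite{Bo13}, \cite{BL} and \cite{BK}. As is pointed out in \cite{BK}, that method does not by itself give a weight structure on constructible motives; this is the step for which we supply a direct argument. The cone in Lemma \ref{lcone} is one step of the usual construction of truncations in a glued category (\S1.4 of \cite{BBD}, \S8.2 of \cite{Bo10}). It is close to Theorem 1.7 of \cite{Wi}, where the existence of $\wchow$ is used to extend Chow motives from an open subscheme; we argue in the opposite direction. Induction on dimension by means of alterations is standard (cf.\ \S4.4 of \cite{CD}). Further credits accompany the statements.

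The paper is arranged as follows. \S\ref{sprel} contains the quoted facts and proves the auxiliary statements on motives and on triangulated categories. The theorem is proved in \S\ref{smain}. In \S\ref{scompl}, which is not needed for that proof, we recover the finer assertions that accompany the theorem in \cite{Bo14}. In particular, we check that our weight structure is the one constructed there.

\begin{notat}
Schemes are Noetherian, excellent, separated, and of finite Krull dimension. An {\it $S$-scheme} is always of finite type over $S$. Locally closed subsets are given their reduced structure. We write $M\tw{n}$ for $M(n)[2n]$.

Let $D,E$ be classes of objects of a triangulated category $\cu$. We write $D\perp E$ if all morphisms from objects of $D$ to objects of $E$ vanish; $D^\perp$ and ${}^\perp E$ are the corresponding orthogonal classes. $D*E$ is the class of all $M$ that fit into a distinguished triangle $B\to M\to A\to B[1]$ with $B\in D$ and $A\in E$. The operation $*$ is associative by the octahedral axiom. We usually omit the last arrow of a triangle.

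$D$ is {\it extension-stable} if $D*D\subset D$. Its {\it envelope} is the smallest class containing $D$ and $0$ that is extension-stable and closed under retracts. $D$ {\it generates} $\cu$ if no proper thick subcategory of $\cu$ contains $D$. Finally, $D$ is {\it negative} if $D\perp D[r]$ for all $r>0$.
\end{notat}

\section{Preliminaries on motives and weight structures}\label{sprel}

In \S\ref{smot} we state the results that we quote and draw two consequences from them. In \S\ref{sws} we prove what we need about abstract weight structures.

\subsection{Beilinson motives and alterations}\label{smot}

For an $S$-scheme $f:X\to S$ we put $\h_S(X)=f_!\q_X$. We drop the subscript when the base is clear.

\begin{pr}[Cisinski--D\'eglise]\label{pcd}
The categories $\dm(S)$ are $\q$-linear triangulated categories with small coproducts, and the twists $\tw{n}$ are auto-equivalences of them. They have the following properties.
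\begin{enumerate}
\item\label{ifun} There are adjoint pairs of exact functors $(f^*,f_*)$ for any morphism $f$, and $(f_!,f^!)$ for $f$ of finite type. They are compatible with composition and twists, and $f^*\q=\q$. We have $f_!\cong f_*$ for proper $f$, and $f^!\cong f^*\tw{m}$ for $f$ smooth of relative dimension $m$. The functors $f_!$ commute with arbitrary base change.

\item\label{iloc} Let $i:Z\to S$ be a closed immersion with open complement $j:U\to S$. Then $i_*$ and $j_!$ are fully faithful, $j^*i_*=0$, and for every $M\in\dm(S)$ there are distinguished triangles
\begin{equation}\label{eloc}
j_!j^*M\to M\to i_*i^*M,\qquad i_*i^!M\to M\to j_*j^*M.
\end{equation}
Also, $\dm(\emptyset)=0$.

\item\label{icons} The subcategory $\dmc(S)$ of compact (or constructible) objects is generated by the $\h_S(X)\tw{n}$ with $X$ smooth over $S$ and $n\in\z$. It is preserved by all $f^*$, and by $f_*$, $f_!$, $f^!$ for $f$ of finite type.

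\item\label{isep} If $f$ is finite and surjective, then $f^*$ is conservative.

\item\label{ik} For regular $S$ and $r\in\z$ there is an isomorphism
$$\bigoplus_{n\in\z}\Hom(\q_S,\q_S\tw{n}[r])\cong K_{-r}(S)\otimes\q,$$
compatible with restriction to open subschemes.
\end{enumerate}
\end{pr}
\begin{proof}
See \cite{CD}: Theorem 2.4.50 with \S2.3 and \S14.2 for assertions \ref{ifun} and \ref{iloc}; \S15.1 and Theorem 15.2.1 for assertion \ref{icons}; Theorem 14.3.3 for assertion \ref{isep}; and \S14.1 with Corollary 14.2.14 for assertion \ref{ik}.
\end{proof}

\begin{pr}[de Jong]\label{pdj}
1. For any finitely generated field extension $L/K$ there is a regular integral projective $K$-scheme whose function field is a finite extension of $L$.

2. For any integral reasonable scheme $Y$ there is a projective, surjective, generically finite morphism $Y'\to Y$ with $Y'$ integral and regular.
\end{pr}
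\begin{proof}
See Theorem 4.1 of \cite{dJ96} and Corollary 5.15 of \cite{dJ97}, respectively; cf.\ also \S4.1 of \cite{CD}.
\end{proof}

The first triangle in (\ref{eloc}) shows that $\h(X)\cong\h(X_{red})$, and that any open $V\subset X$ gives a distinguished triangle
\begin{equation}\label{ecut}
\h(V)\to\h(X)\to\h(X\setminus V).
\end{equation}
By Noetherian induction, $\h(X)$ is therefore an iterated extension of motives of integral affine $S$-schemes, each of which maps into an affine open subscheme of $S$. We call this {\it cutting $X$ into pieces}.

\begin{lem}\label{lmot}
I. If $S$ is regular, then $\h(X)\tw{n}\perp\q_S[r]$ for every $S$-scheme $X$, every $n\in\z$, and every $r>0$.

II. Let $X$ be an integral $S$-scheme with function field $L$, and let $L'/L$ be a finite extension. Then there are a non-empty open $V\subset X$ and an integral finite $V$-scheme $V'$ with function field $L'$ such that $\h(V)$ is a retract of $\h(V')$.
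\end{lem}
\begin{proof}
I. After cutting $X$ into pieces we may assume that it is closed in $W=\mathbb{A}^m_U$ for some open $U\subset S$. For $p:W\to S$ we have $\h_S(X)=p_!\h_W(X)$ and $p^!\q_S\cong\q_W\tw{m}$. By adjunction we may thus replace $S$ by $W$, and assume that $X$ is closed in $S$.

Put $V=S\setminus X$ and $F^r(-)=\Hom_{\dm(-)}(\q\tw{n},\q[r])$. The triangle $\h(V)\to\q_S\to\h(X)$ gives an exact sequence
$$F^{r-1}(S)\to F^{r-1}(V)\to\Hom(\h(X)\tw{n},\q_S[r])\to F^r(S).$$
Now use Proposition \ref{pcd}(\ref{ik}). Regular schemes have no negative $K$-groups, so $F^r(S)=0$, and $F^{r-1}(V)=0$ if $r>1$. For $r=1$ the first arrow is surjective. Indeed, $K_0$ of a regular scheme is the Grothendieck group of coherent sheaves, and these extend from $V$ to $S$.

II. Take $V=\spe R$ affine, let $R'$ be the integral closure of $R$ in $L'$, and let $\pi:V'=\spe R'\to V$. This morphism is finite since $R$ is excellent. It suffices to show that, after shrinking $V$, the unit $u:\q_V\to\pi_*\q_{V'}$ has a left inverse. The unit for a larger field factors through $u$, so we may assume that $L'/L$ is normal. Let $G=\operatorname{Aut}(L'/L)$.

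The map $L'\otimes_LL'\to\prod_{g\in G}L'$, $x\otimes y\mapsto(x\,g(y))_g$, is surjective with nilpotent kernel. After inverting a non-zero element of $R$, the same holds for $R'\otimes_RR'\to\prod_GR'$. Thus $(V'\times_VV')_{red}=\coprod_GV'$, and base change gives
$$\pi^*\pi_*\q_{V'}\cong\bigoplus_G\q_{V'}.$$
Here the action of $G$ on $\pi_*\q_{V'}$ becomes a simply transitive permutation of the summands, and $\pi^*u$ becomes the diagonal.

Idempotents split in $\dm(V)$ (Proposition 1.6.8 of \cite{Ne}). Let $I$ be the summand of $\pi_*\q_{V'}$ cut out by $|G|^{-1}\sum_{g}g$. As $u$ is $G$-invariant, it factors through a morphism $\q_V\to I$. By the above, $\pi^*$ turns this morphism into an isomorphism. So it is an isomorphism by Proposition \ref{pcd}(\ref{isep}).
\end{proof}

\begin{rema}
Assertion I is Theorem 3.2 of \cite{He}. The reduction to a closed immersion is as in Lemma 1.1.4 of \cite{Bo14}, and the link with the surjectivity of restriction maps in $K$-theory is noted in \cite{BL}. Assertion II is the usual Galois descent argument; cf.\ \S3.3 of \cite{CD}.
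\end{rema}

\subsection{Weight structures}\label{sws}

We use the homological sign convention of \cite{Bo14}.

\begin{defi}
A {\it weight structure} on a triangulated category $\cu$ is a pair of classes $\cu_{\le0}$, $\cu_{\ge0}$, closed under finite sums and retracts, such that
$$\cu_{\le-1}\subset\cu_{\le0},\qquad\cu_{\ge1}\subset\cu_{\ge0},\qquad\cu_{\le0}\perp\cu_{\ge1},\qquad\cu=\cu_{\le0}*\cu_{\ge1}.$$
Here $\cu_{\le a}=\cu_{\le0}[a]$ and $\cu_{\ge a}=\cu_{\ge0}[a]$. A triangle as in the last condition is a {\it weight decomposition}. The {\it heart} is $\cu_{\le0}\cap\cu_{\ge0}$. The weight structure is {\it bounded} if each object lies in some $\cu_{\ge a}\cap\cu_{\le b}$.

An exact functor is {\it left weight-exact} if it preserves the classes $(-)_{\le0}$, {\it right weight-exact} if it preserves the classes $(-)_{\ge0}$, and {\it weight-exact} if it does both.
\end{defi}

\begin{pr}\label{pws}
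Let $\cu$ be a triangulated category.
\begin{enumerate}
\item\label{iort} For any weight structure, $\cu_{\le0}={}^\perp\cu_{\ge1}$ and $\cu_{\ge0}=(\cu_{\le-1})^\perp$. Hence both classes are extension-stable, and two weight structures coincide if each class of the first is contained in the corresponding class of the second.

\item\label{ineg} Let $H\ni0$ be a negative class closed under finite sums and retracts. For $a\le b$ put
$$H_{[a,b]}=H[a]*H[a+1]*\dots*H[b].$$
Then each $H_{[a,b]}$ is closed under retracts, and their union is the thick subcategory generated by $H$.

\item\label{ibig} Suppose that $\cu$ has small coproducts, and let $D$ be a set of compact objects with $D[-1]\subset D$. Then $\cu={}^\perp(D^\perp)*D^\perp$.
\end{enumerate}
\end{pr}
\begin{proof}
\ref{iort}. If $M\perp\cu_{\ge1}$, the second arrow of a weight decomposition $B\to M\to A$ vanishes, so $M$ is a retract of $B$. The other equality is dual, and the consequences are immediate.

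\ref{ineg}. For $k\ge l$ we have $H[l]\perp H[k+1]$, so all the extensions in $H[k]*H[l]$ split. Hence $H[k]*H[l]\subset H[l]*H[k]$ and $H[k]*H[k]=H[k]$. We can therefore sort the factors of any $*$-product of shifts of $H$ and merge the repeated ones. It follows that each $H_{[a,b]}$ is extension-stable and that their union is triangulated.

For retracts we use induction on $b-a$, the case $a=b$ being an assumption. Let $a<b$, and consider a triangle
$$P\xrightarrow{(u,u')}M\oplus M'\to N,\qquad P\in H[a],\quad N\in H_{[a+1,b]}.$$
Since $P\perp N$, we have $(u,0)=(u,u')\circ e$ for some endomorphism $e$ of $P$. Then
$$\begin{pmatrix}u&0\\0&u'\end{pmatrix}\begin{pmatrix}1&1-e\\1&-e\end{pmatrix}=\begin{pmatrix}u&0\\u'&0\end{pmatrix},$$
and the second matrix is an automorphism of $P\oplus P$. Taking cones, we get
$$\co(u)\oplus\co(u')\cong N\oplus P[1]\in H_{[a+1,b]}.$$
By induction $\co(u)\in H_{[a+1,b]}$, and so $M\in H_{[a,b]}$.

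\ref{ibig}. Given $M=M_0$, define triangles $E_k\to M_k\to M_{k+1}$ inductively, where the first arrow is the sum of all morphisms from objects of $D$ to $M_k$. Let $A$ be the homotopy colimit of the $M_k$ (\S1.6 of \cite{Ne}), and form a triangle $B\to M\to A$. For $P\in D$, compactness gives $\Hom(P,A)=\varinjlim\Hom(P,M_k)$. This is zero because the transition maps are zero. So $A\in D^\perp$.

Let $N\in D^\perp$. As $E_k\perp N$, the transition maps of the tower $\Hom(M_k,N)$ are surjective, and those of the tower $\Hom(M_k,N[1])$ are injective. The triangle defining $A$ gives, for every $r$, an exact sequence
$$0\to{\varprojlim}^1\Hom(M_k,N[r-1])\to\Hom(A,N[r])\to\varprojlim\Hom(M_k,N[r])\to0.$$
Hence $\Hom(A,N[r])\to\Hom(M,N[r])$ is surjective for $r=0$ and injective for $r=1$. This means that $B\perp N$.
\end{proof}

\begin{rema}
These statements are known, and the proofs are included for completeness. Assertion \ref{iort} is from \S1.3 of \cite{Bo10}. Assertion \ref{ineg} is a form of Theorem 4.3.2(II) and Proposition 5.2.2 of \cite{Bo10}; see also \cite{BS} and, for the formulation by $*$-products, \S2 of \cite{IY}. Assertion \ref{ibig} and its proof come from Theorem 5 of \cite{Pa} and \S4.5 of \cite{Bo10}.
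\end{rema}

\section{The Chow weight structure}\label{smain}

In \S\ref{sdef} we define weights and establish their functoriality; weight decompositions are not needed for this. In \S\ref{sgen} we show that pure motives generate $\dmc(S)$. The main theorem is deduced in \S\ref{sthm}.

\subsection{Definition and functoriality of weights}\label{sdef}

\begin{defi}\label{dw}
Let $D_S$ be the set of objects $\h_S(X)\tw{n}[-r]$, where $X$ runs through the $S$-schemes (up to isomorphism), $n\in\z$, and $r>0$. Put
$$\dm(S)_{\ge0}=D_S^\perp,\qquad\dm(S)_{\le0}={}^\perp\bigl(\dm(S)_{\ge0}[1]\bigr).$$
We write $M\ge a$ or $M\le a$ if $M[-a]$ lies in the corresponding class. $\pure(S)$ is the category of {\it constructible} $M$ such that $M\le0$ and $M\ge0$; its objects are called {\it pure}.

$\chow(S)$ is the category of retracts of finite sums of objects $\h_S(X)\tw{n}$, where $X$ is regular and projective over $S$, and $n\in\z$.
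\end{defi}

Both classes are stable under extensions, retracts, twists and coproducts; for coproducts in $\dm(S)_{\ge0}$ this uses the compactness of the objects of $D_S$. Since $D_S[-1]\subset D_S$, the condition $M\ge1$ implies $M\ge0$, and $M\le-1$ implies $M\le0$. By definition $\h(X)\le0$ for every $X$, and $\pure(S)$ is negative. We apply the term `weight-exact' to these classes before we know that they form weight structures.

\begin{pr}\label{pfun}
I. For any morphism $f:T\to S$, the functor $f^*$ is left weight-exact and $f_*$ is right weight-exact. If $f$ is of finite type, then $f_!$ is left weight-exact and $f^!$ is right weight-exact. Consequently $f_*$ is weight-exact for proper $f$, and $f^*$, $f^!$ are weight-exact for smooth $f$.

II. Let $i:Z\to S$ be a closed immersion with open complement $j$, and let $M\in\dm(S)$. Then $M\ge0$ if and only if $i^!M\ge0$ and $j^*M\ge0$. Similarly, $M\le0$ if and only if $i^*M\le0$ and $j^*M\le0$.

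III. If $X$ is regular and proper over $S$, then $\h(X)$ is pure. In particular, $\chow(S)\subset\pure(S)$, and $\q_S$ is pure if $S_{red}$ is regular.
\end{pr}
\begin{proof}
I. We have $f^*\h_S(X)\cong\h_T(X\times_ST)$ and $f_!\h_T(Y)\cong\h_S(Y)$. So $f^*$ and $f_!$ preserve the sets $D_{(-)}$, and their right adjoints preserve the classes $D_{(-)}^\perp$. Applying the adjunctions once more, we see that $f^*$ and $f_!$ preserve weights $\le0$. The last sentence follows from Proposition \ref{pcd}(\ref{ifun}).

II. The conditions are necessary by assertion I. They are sufficient by assertion I and the triangles (\ref{eloc}).

III. Lemma \ref{lmot}(I) says that $\q_X\ge0$. So $\q_X=\h_X(X)$ is pure, and proper direct images preserve purity.
\end{proof}

\subsection{Pure motives generate}\label{sgen}

\begin{lem}\label{lcone}
Let $i:Z\to S$ be a closed immersion with open complement $j$, and suppose that $\pure(Z)$ generates $\dmc(Z)$. Let $M\in\dmc(S)$ satisfy $M\le0$ and $j^*M\ge0$. Then there is a distinguished triangle
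$$i_*B\to M\to P$$
with $B\in\dmc(Z)$ and $P\in\pure(S)$.
\end{lem}
\begin{proof}
The motive $i^!M$ is constructible. By Proposition \ref{pws}(\ref{ineg}) it lies in $\pure(Z)_{[a,-1]}*\pure(Z)_{[0,b]}$ for some $a<0\le b$. So there is a triangle $B\to i^!M\to A$ in $\dmc(Z)$ with $B\le-1$ and $A\ge0$. Let $P$ be a cone of the adjoint morphism $i_*B\to M$.

As an extension of $i_*B[1]\le0$ by $M\le0$, the motive $P$ is constructible and $P\le0$. Applying $i^!$ to $i_*B\to M$ gives back $B\to i^!M$, so $i^!P\cong A\ge0$. Also $j^*P\cong j^*M\ge0$. Hence $P\ge0$ by Proposition \ref{pfun}(II).
\end{proof}

\begin{pr}\label{pgen}
For any $S$ the category $\dmc(S)$ is generated by $\pure(S)$. If $S$ is reasonable, it is generated by $\chow(S)$.
\end{pr}
\begin{proof}
Write $H$ for $\pure$ in the first case and for $\chow$ in the second. Let $\mathcal T$ be the thick subcategory generated by $H(S)$. It is stable under twists, so by Proposition \ref{pcd}(\ref{icons}) it suffices to prove that $\h(X)\in\mathcal T$ for every $S$-scheme $X$.

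We may assume $S\ne\emptyset$. Fix a generic point $\eta$ of $S$, with residue field $K$. By Noetherian induction we may assume the proposition for every closed $i:Z\to S$ with $\eta\notin Z$. Since $i_*H(Z)\subset H(S)$, we get
\begin{equation}\label{eind}
i_*\dmc(Z)\subset\mathcal T\qquad\text{for all such }Z.
\end{equation}

Now use induction on the dimension $d$ of the fibre $X_\eta$, with $\dim\emptyset=-1$. After cutting $X$ into pieces we may assume that it is integral. If $d=-1$, then $X$ lies over the closure of a point other than $\eta$, and (\ref{eind}) applies.

Let $d\ge0$. Then the function field $L$ of $X$ has transcendence degree $d$ over $K$. By Proposition \ref{pdj}(1) there is a regular integral closed subscheme $Y_0\subset\p^N_K$ whose function field $L'$ is finite over $L$. Let $Y$ be its closure in $\p^N_S$. It is integral, and its local rings at the points over $\eta$ are those of $Y_0$.

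If $H=\chow$, we use Proposition \ref{pdj}(2) to replace $Y$ by a regular integral projective $S$-scheme, and $L'$ by its function field. Then $\h(Y)\in\mathcal T$ by definition.

If $H=\pure$, let $Z\subset S$ be the image of the singular locus of $Y$. It is closed, since $Y$ is excellent and proper over $S$, and $\eta\notin Z$. We have $\h(Y)\le0$, and the restriction of $\h(Y)$ to $S\setminus Z$ is pure by Proposition \ref{pfun}(III). Lemma \ref{lcone} and (\ref{eind}) give $\h(Y)\in\mathcal T$ in this case too.

It remains to pass from $Y$ to $X$. Let $W$ be an integral $S$-scheme with $\dim W_\eta=d$, and let $W^\circ\subset W$ be open and non-empty. Then $\dim(W\setminus W^\circ)_\eta<d$. By (\ref{ecut}) and induction,
\begin{equation}\label{ebir}
\h(W)\in\mathcal T\iff\h(W^\circ)\in\mathcal T.
\end{equation}
Choose $V\subset X$ and $V'$ as in Lemma \ref{lmot}(II). The $S$-schemes $Y$ and $V'$ have the same function field $L'$, so they have isomorphic non-empty open subschemes. Hence $\h(V')\in\mathcal T$ by (\ref{ebir}). Its retract $\h(V)$ lies in $\mathcal T$, and so does $\h(X)$ by (\ref{ebir}) again.
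\end{proof}

\subsection{The main theorem}\label{sthm}

\begin{theo}\label{tmain}
Let $S$ be an excellent separated scheme of finite dimension.

I.1. The constructible objects of $\dm(S)_{\le0}$ and of $\dm(S)_{\ge0}$ form a bounded weight structure $\wchow$ on $\dmc(S)$. Its heart $\pure(S)$ contains $\chow(S)$.

2. The two classes of $\wchow$ are $\bigcup_{a\le0}\pure(S)_{[a,0]}$ and $\bigcup_{b\ge0}\pure(S)_{[0,b]}$. No other weight structure on $\dmc(S)$ has $\pure(S)$ in its heart.

3. If $S$ is reasonable, then $\pure(S)=\chow(S)$.

II. The pair $(\dm(S)_{\le0},\dm(S)_{\ge0})$ is a weight structure on $\dm(S)$ that extends $\wchow$. Its heart consists of the retracts of coproducts of pure motives.

III. Both weight structures have the functoriality described in Proposition \ref{pfun} (for morphisms of finite type in the constructible case), and the twists $\tw{n}$ are weight-exact.
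\end{theo}
\begin{proof}
I. Let $H=\pure(S)$; if $S$ is reasonable, we also allow $H=\chow(S)$. In either case $H\subset\pure(S)$, so $H$ is negative, and the objects of $H_{[a,b]}$ are $\ge a$ and $\le b$. By Propositions \ref{pgen} and \ref{pws}(\ref{ineg}), every $M\in\dmc(S)$ lies in some $H_{[a,b]}$, and we may take $a<0<b$. Hence there is a triangle
$$B\to M\to A,\qquad B\in H_{[a,0]},\quad A\in H_{[1,b]}.$$
This gives weight decompositions and boundedness. The other axioms hold by definition, so assertion 1 is proved.

If $M\le0$, the arrow $M\to A$ vanishes. So $M$ is a retract of $B$, and $M\in H_{[a,0]}$. Dually, if $M\ge0$ lies in $H_{[a,b]}=H_{[a,-1]}*H_{[0,b]}$ with $a<0\le b$, then $M\in H_{[0,b]}$. This describes the two classes, and the uniqueness follows from Proposition \ref{pws}(\ref{iort}). Applying the two statements in turn, we find that every pure $M$ lies in $H_{[0,0]}=H$. This proves assertion 3.

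II. Proposition \ref{pws}(\ref{ibig}) for the set $D_S$ gives $\dm(S)=\dm(S)_{\le-1}*\dm(S)_{\ge0}$. Up to a shift, this is the only axiom that needs proof.

Retracts of coproducts of pure motives lie in the heart. Conversely, let $M$ be in the heart. Form a triangle $E\to M\to C$ whose first arrow is the sum of all morphisms to $M$ from a set of representatives of the pure motives. For pure $P$ and $r\ge0$ consider the exact sequence
$$\Hom(P,E[r])\to\Hom(P,M[r])\to\Hom(P,C[r])\to\Hom(P,E[r+1])=0.$$
Its first arrow is surjective: by construction if $r=0$, and because its target vanishes if $r>0$. So $P[-r]\perp C$ for all $r\ge0$. By assertion I.2, every constructible motive of weights $\le0$ is then left orthogonal to $C$. In particular $D_S[1]\perp C$, that is, $C\ge1$. Hence $M\to C$ vanishes, and $M$ is a retract of $E$.

III. This was proved in \S\ref{sdef}. The functors restrict to $\dmc(-)$ by Proposition \ref{pcd}(\ref{icons}).
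\end{proof}

\begin{rema}
1. Pure motives are compact and idempotents split in $\dm(S)$. So the heart in assertion II is the `big hull' of $\pure(S)$ in the terminology of \cite{Bo14}.

2. The argument makes no direct use of absolute purity, continuity or $h$-descent, although such results do enter the proofs in \cite{CD} of some facts in Proposition \ref{pcd}. The deepest of these facts is that $f_*$ and $f^!$ preserve constructibility, which rests on Gabber's work. In the proof of assertions I and II it is used once, in the first line of the proof of Lemma \ref{lcone}. For reasonable $S$ one can take $H=\chow$ throughout, and that lemma is not needed.

3. As in \cite{Bo14}, we do not claim that $\pure(S)=\chow(S)$ for every $S$. The proof gives this equality whenever the conclusion of Proposition \ref{pdj}(2) holds for all integral projective $S$-schemes.
\end{rema}

\section{Complements}\label{scompl}

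In \S\ref{smore} we prove the remaining assertions of Theorem 2.2.1 of \cite{Bo14}, over an arbitrary base. In \S\ref{scomp} we prove the description of $\wchow$ by generators given in Proposition 2.3.4(I.2) there.

In this section only, we use two more facts from \cite{CD}. First, $f^*$ is an equivalence if $f$ is a finite universal homeomorphism (Proposition 2.1.9 and Theorem 14.3.3). Second, if a scheme $T$ is the limit of a filtered system of schemes $T_\alpha$ with affine transition maps, then $\dmc(T)$ is the $2$-colimit of the $\dmc(T_\alpha)$ under inverse images ({\it continuity}; \S4.3 and \S14.3).

\subsection{Further functoriality}\label{smore}

The criterion for weights in terms of a stratification follows from Proposition \ref{pfun}(II) by induction on the number of strata. The other assertions are the following; the last one is in the sharper form due to Wildeshaus \cite{Wi}.

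\begin{pr}\label{pmore}
1. If $f$ is a finite universal homeomorphism, then $f^*$ and $f^!$ are weight-exact.

2. Let $f:T\to S$ be the limit of a filtered system of morphisms $f_\alpha:T_\alpha\to S$ with affine transition maps. If all the $f_\alpha^*$ are weight-exact (for instance, if the $f_\alpha$ are smooth), then so is $f^*:\dmc(S)\to\dmc(T)$.

3. Let $i:Z\to S$ be a closed immersion with open complement $j:U\to S$. Then $j^*$ identifies $\pure(U)$ with the quotient of $\pure(S)$ by the morphisms that factor through $i_*\pure(Z)$.
\end{pr}
\begin{proof}
1. The functor $f_*\cong f_!$ is a weight-exact equivalence. By Proposition \ref{pws}(\ref{iort}) it identifies the two weight structures. Its inverse is $f^*\cong f^!$.

2. Only right weight-exactness needs proof. Let $N\ge0$ be constructible. Any $T$-scheme $X$ is the base change of some $T_\alpha$-scheme $X_\alpha$. By continuity, for $r>0$,
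$$\Hom(\h_T(X)\tw{n},f^*N[r])=\varinjlim_{\beta\ge\alpha}\Hom(\h_{T_\beta}(X_\alpha\times_{T_\alpha}T_\beta)\tw{n},f_\beta^*N[r])=0.$$

3. For $Q\in\pure(U)$, Lemma \ref{lcone} applied to $j_!Q$ gives a pure $P$ with $j^*P\cong Q$. For $M,N\in\pure(S)$ the first triangle in (\ref{eloc}) gives an exact sequence
$$\Hom(i^*M,i^!N)\to\Hom(M,N)\to\Hom(j^*M,j^*N)\to\Hom(i^*M,i^!N[1]).$$
The last group vanishes because $i^*M\le0$ and $i^!N\ge0$. Finally, $i^*M\in\pure(Z)_{[a,-1]}*\pure(Z)$ for some $a<0$, so every morphism $i^*M\to i^!N$ factors through an object of $\pure(Z)$.
\end{proof}

\subsection{Comparison with the gluing construction}\label{scomp}

Call $p:P\to S$ {\it elementary} if it is a composite $P\to U'\to U\to S$ of a smooth projective morphism, a finite universal homeomorphism with $U'$ regular, and an immersion.

\begin{pr}
The class $\dmc(S)_{\ge0}$ is the envelope of the objects $p_*\q_P\tw{n}[r]$, and $\dmc(S)_{\le0}$ is the envelope of the objects $p_!\q_P\tw{n}[-r]$, where $p$ is elementary, $n\in\z$, and $r\ge0$. Thus $\wchow$ is the weight structure of \S2.3 of \cite{Bo14}.
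\end{pr}
\begin{proof}
Each $P$ is regular, so the envelopes lie in the respective classes by Proposition \ref{pfun}. By Theorem \ref{tmain}(I.2) it remains to put every pure $M$ into both envelopes. We use Noetherian induction on $S$, together with the spreading-out argument of Remark 2.3.7(4) of \cite{Bo14}.

Let $F$ be the perfect closure of the residue field of a generic point $\eta\in S$. Then $\spe F$ is a filtered limit of regular affine schemes $U'$, each with a finite universal homeomorphism $g:U'\to U$ onto an open neighbourhood of $\eta$. By Proposition \ref{pmore}(1,2) the inverse image of $M$ over $F$ is pure. Since $F$ is a perfect field, Theorem \ref{tmain}(I.3) shows that it is a retract of a finite sum of twists of motives of smooth projective $F$-schemes.

By continuity, the same holds over some $U'$, with smooth projective $U'$-schemes $P_k$. Let $j:U\to S$ be the corresponding open immersion, and let $i$ be its closed complement. Applying $g_*$, we see that $j^*M$ is a retract of $\bigoplus_kq_{k*}\q_{P_k}\tw{n_k}$, where the $q_k:P_k\to U'\to U$ are proper. So $j_*j^*M$ lies in the first envelope and $j_!j^*M$ in the second. By induction, $i_*i^!M$ lies in the first and $i_*i^*M$ in the second. The triangles (\ref{eloc}) finish the proof.
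\end{proof}

\end{document}
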